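\documentclass[11pt]{amsart}
\usepackage{amsfonts,amssymb,amsmath,amsthm}
\usepackage[colorlinks]{hyperref}

\newcommand{\n}{\mathfrak{n}}
\newcommand{\q}{\mathfrak{q}}
\newcommand{\ft}{\mathfrak{t}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\fc}{\mathfrak{c}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\Tor}{\operatorname{Tor}}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{exam}[thm]{Example}
\newtheorem{ques}[thm]{Question}

\begin{document}

\title[The Golod property for powers of ideals]{The Golod property for powers of ideals: a uniform bound and counterexamples}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
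Let $I$ be a proper ideal of a regular local ring of dimension $d$. We
prove that $I^m$ and its integral closure are Golod for every $m\geq 2$
which is at least $d-1$ or at least the analytic spread of $I$. We also
show that no bound independent of the dimension exists for ordinary
powers: every regular local ring of dimension greater than $25m^6$ has
an ideal $I$ such that none of $I^2,\ldots,I^m$ is Golod. In each
positive characteristic there are graded examples as well. This answers
two questions of Ahangari Maleki in the negative.
\end{abstract}

\maketitle

\section{Introduction}

In this paper $(S,\n,k)$ is either a regular local ring or a standard
graded polynomial ring over the field $k$, and $d=\dim S$. In the
second case ideals of $S$ are understood to be graded. Let
$J\subseteq\n^2$ be an ideal and $R=S/J$. By a theorem of Serre, the
Poincar\'e series of $k$ over $R$ satisfies, term by term,
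\[
\sum_{i\geq0}\dim_k\Tor^R_i(k,k)\,t^i\leq
\frac{(1+t)^d}{1-\sum_{i>0}\dim_k\Tor_i^S(R,k)\,t^{i+1}}.
\]
When the two sides agree, $R$ and $J$ are called Golod.

Powers of a proper ideal $I$ are a basic source of Golod ideals.
Herzog, Welker and Yassemi \cite{HWY} proved that $I^m$ is Golod for
$m\gg0$. For graded ideals in characteristic zero, Herzog and Huneke
\cite{HH} obtained this for every $m\geq2$, and Ciuperc\u{a} \cite{Ci}
did the same for the integral closures $\overline{I^m}$. All powers
$I^m$ with $m\geq 2$ are also known to be Golod when $I$ is a monomial
ideal \cite{HA} or a complete intersection (see \cite[Proposition
3.8]{AM}), and when $d\leq3$. The case $d=3$ follows from the recent
theorem of Limbu and Vraciu \cite[Theorem 6.3]{LV} on products of
ideals.

For arbitrary $S$ and $I$, the strongest result we know of is due to
Ahangari Maleki \cite[Theorem 1.1]{AM}. It involves the least integer
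$\rho(I)\geq1$ such that $\Tor_i^S(S/I^r,k)\to\Tor_i^S(S/I^{r-1},k)$
vanishes whenever $r>\rho(I)$ and $i>0$. He proved that an ideal $J$
with $I^{2m-2}\subseteq J\subseteq I^m$ is Golod if $m>\rho(I)$, and
that $\overline{I^m}$ is Golod if $m\geq\max\{2d,\rho(I)+d\}$. The
finiteness of $\rho(I)$ comes from the Artin--Rees lemma, which gives
no estimate for it. He asked whether $I^m$ is always Golod for
$m\geq2$ and, more strongly, whether $\rho(I)$ is always $1$
\cite[Question 1.2]{AM}.

Our first result removes $\rho(I)$ from the bounds. We write $\ell(I)$
for the analytic spread of $I$, which is at most $d$ and at most the
number of generators of $I$. A parameter ideal is an $\n$-primary ideal
generated by $d$ elements. In Section 3 we prove the following.

\begin{thm}\label{A}
Let $I$ be a nonzero proper ideal of $S$ and let $m\geq2$.
\begin{enumerate}
\item Every ideal $J$ with $I^{2m-\ell(I)}\subseteq J\subseteq\overline{I^m}$ is Golod.
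\item If $I$ is not a parameter ideal, then every ideal $J$ with
$I^{2m-d+1}\subseteq J\subseteq\overline{I^m}$ is Golod.
\item If $m\geq\min\{\ell(I),d-1\}$, then $I^m$ and $\overline{I^m}$ are Golod.
\end{enumerate}
\end{thm}

Thus for integral closures the bound $\max\{2d,\rho(I)+d\}$ drops to
$\max\{2,d-1\}$. The exponent $2m-\ell(I)$ in (1) is within $2$ of the
best possible, see Example \ref{sharp}. As in \cite{AM}, the proof uses
the Brian\c{c}on--Skoda theorem. The gain comes from applying it in a
big Cohen--Macaulay algebra, after taking roots of the generators of a
reduction.

It is natural to expect that $d-1$ can be replaced by $2$. In Section 4
we show that it cannot be replaced by any constant.

\begin{thm}\label{B}
Let $m\geq2$ and assume one of the following:
\begin{enumerate}
\item $S$ is a regular local ring and $d>25m^6$;
\item $S$ is a polynomial ring over a field of characteristic $p>0$ and $d\geq16p^2m^4$.
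\end{enumerate}
Then $S$ has an $\n$-primary ideal $I$, graded in case {\rm(2)}, such
that none of $I^2,\ldots,I^m$ is Golod and $\rho(I)\geq m$.
\end{thm}

Hence both questions of \cite{AM} have negative answers, in equal and
in mixed characteristic. Moreover, neither the grading nor the
assumption on the characteristic can be dropped from the theorem of
Herzog and Huneke.

\section{Massey operations and flat extensions}

In this section $S$ is local. Let $K$ be the Koszul complex on a
regular system of parameters of $S$. Fix an ideal $J\subseteq\n^2$ and
put $\K=K/JK$, so that $H(\K)=\Tor^S(S/J,k)$. For a homogeneous element
$a$ of a DG algebra put $\bar a=(-1)^{|a|+1}a$. Then
\begin{equation}\label{signs}
\partial(ab)=\partial(a)b-\bar a\,\partial(b),\qquad
\overline{ab}=-\bar a\bar b,\qquad \partial\bar a=-\overline{\partial a}.
\end{equation}

Choose a homogeneous $k$-basis of $H_{\geq1}(\K)$. A \emph{word} is a
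nonempty finite sequence $w=(h_1,\ldots,h_p)$ of basis elements, and we
set $|w|=\sum_i(|h_i|+1)$. Functions from words to a DG algebra have the
associative product
\[
(\alpha*\beta)(h_1,\ldots,h_p)=\sum_{j=1}^{p-1}\alpha(h_1,\ldots,h_j)\,\beta(h_{j+1},\ldots,h_p).
\]
A \emph{trivial Massey operation} is a function $\mu$ with
$\mu(w)\in\n\K_{|w|-1}$ such that $\mu(h)$ represents $h$ for each
basis element $h$, and $\partial\mu=\bar\mu*\mu$. By Golod's theorem
(\cite{G}, see also \cite[Section 5.2]{Av}), $J$ is Golod if and only
if such a function exists. In particular, all products in
$H_{\geq1}(\K)$ vanish when $J$ is Golod.

The criterion of \cite[Lemma 2.1]{AM}, which builds on \cite[Lemma
1.2]{RS}, finds representing cycles in an ideal of $\K$ with square
zero. The next lemma says that it is enough to find them in another DG
algebra. Its proof uses the standard notion of a homotopy of twisting
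cochains.

\begin{lem}\label{descent}
Let $\varphi:\K\to A$ be a morphism of DG $S$-algebras which is
injective on $H_{\geq1}$. Suppose that $A$ has a graded ideal
$\mathcal L$ with $\mathcal L^2=0$ such that every class in
$H_{\geq1}(A)$ is represented by a cycle in $\mathcal L$. Then $J$ is
Golod.
\end{lem}

\begin{proof}
For $i\geq1$ the differential induces an injection
$K_i/\n K_i\to\n K_{i-1}/\n^2K_{i-1}$. Since $J\subseteq\n^2$, it
follows that
\begin{equation}\label{minimal}
u\in\K_{\geq1}\ \text{ and }\ \partial u\in\n^2\K\quad\Longrightarrow\quad u\in\n\K.
\end{equation}
By induction on the length of $w$ we construct $\mu(w)\in\n\K_{|w|-1}$,
$\nu(w)\in\mathcal L_{|w|-1}$ and $\gamma(w)\in A_{|w|}$ such that,
with $\alpha=\varphi\mu$,
\begin{equation}\label{system}
\partial\mu=\bar\mu*\mu,\qquad\partial\nu=0,\qquad
\partial\gamma=\alpha-\nu+\alpha*\gamma+\bar\gamma*\nu.
\end{equation}
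For a basis element $h$, let $\mu(h)$ be a cycle representing it. It
lies in $\n\K$ by (\ref{minimal}). The hypothesis allows us to write
$\alpha(h)=\nu(h)+\partial\gamma(h)$ with $\nu(h)$ a cycle in
$\mathcal L$.

Now let $w$ have length at least $2$, and assume that (\ref{system})
holds on shorter words. The value at $w$ of a $*$-product involves only
shorter words. So (\ref{signs}) and $\bar\nu*\nu=0$ give the following
identities at $w$:
\begin{align*}
\partial(\bar\mu*\mu)&=\mu*\bar\mu*\mu-\mu*\bar\mu*\mu=0,\\
\partial(\alpha*\gamma)&=\bar\alpha*\alpha*\gamma-\bar\alpha*(\alpha-\nu+\alpha*\gamma+\bar\gamma*\nu)\\
&=-\bar\alpha*\alpha+\bar\alpha*\nu-\bar\alpha*\bar\gamma*\nu,\\
\partial(\bar\gamma*\nu)&=-(\bar\alpha-\bar\nu-\bar\alpha*\bar\gamma-\gamma*\bar\nu)*\nu
=-\bar\alpha*\nu+\bar\alpha*\bar\gamma*\nu.
\end{align*}
Put $c=(\bar\mu*\mu)(w)$ and $b=(\alpha*\gamma+\bar\gamma*\nu)(w)$. We
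have shown that $c$ is a cycle and that $\partial b=-\varphi(c)$. As
$\varphi$ is injective on $H_{\geq1}$, there is $\mu(w)$ with
$\partial\mu(w)=c$. Since $c\in\n^2\K$, we have $\mu(w)\in\n\K$ by
(\ref{minimal}). Now $\alpha(w)+b$ is a cycle of positive degree in
$A$, so it equals $\nu(w)+\partial\gamma(w)$ for some cycle
$\nu(w)\in\mathcal L$ and some $\gamma(w)$. Thus (\ref{system}) holds
at $w$. The resulting function $\mu$ is a trivial Massey operation.
\end{proof}

\begin{lem}\label{approx}
For all large $s$ the map $\Tor^S(S/J,k)\to\Tor^S(S/(J+\n^s),k)$ is injective.
\end{lem}

\begin{proof}
The kernels form a descending chain of subspaces of the finite
dimensional space $H(\K)$, so it suffices to see that their
intersection is zero. A cycle whose class is in every kernel lies in
$\bigcap_s(\partial\K+\n^s\K)$, which is $\partial\K$ by Krull's
intersection theorem.
\end{proof}

The following is the criterion we shall use. The commutative ring $B$
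in it need not be Noetherian.

\begin{prop}\label{criterion}
Let $J'\supseteq J$ be an ideal of $S$ such that
$\Tor^S(S/J,k)\to\Tor^S(S/J',k)$ is injective. Let $B$ be a flat
$S$-algebra, and let $\fb\subseteq B$ be an ideal generated by a
regular sequence, with $\fb+\n B\neq B$. If
\[
JB\subseteq\fb^{a+1}\qquad\text{and}\qquad\fb^{2a}\subseteq J'B
\]
for some $a\geq1$, then $J$ is Golod.
\end{prop}

\begin{proof}
Let $k'$ be the quotient of $B$ by a maximal ideal containing
$\fb+\n B$. We first check that
\begin{equation}\label{torzero}
\Tor_i^B(B/\fb^{a+1},k')\to\Tor_i^B(B/\fb^a,k')\quad\text{is zero for all }i>0;
\end{equation}
compare \cite[Proposition 3.8]{AM}. Map $P=\ZZ[T_1,\ldots,T_r]$ to $B$
by sending the variables to the regular sequence generating $\fb$. Then
$\Tor^P_{>0}(P/(T),B)=0$, and hence $\Tor_{>0}^P(P/(T)^c,B)=0$ for all
$c\geq1$. The Eagon--Northcott complex is a graded free resolution
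$F^c$ of $P/(T)^c$ in which $F^c_i$ is generated in degree $c+i-1$ for
$i>0$. Therefore a graded comparison map $F^{a+1}\to F^a$ has linear
entries in positive homological degrees. Since $F^c\otimes_PB$ resolves
$B/\fb^c$, this proves (\ref{torzero}).

Let $X$ be a Tate resolution of $k'$ over $B$, possibly with infinitely
many variables in each degree. It is a graded-commutative DG algebra in
which odd elements have square zero, and it is a free resolution of
$k'$ over $B$. As $\n B\subseteq\partial X_1$, the map $S\to B$ extends
to a morphism of DG algebras $K\to X$. Put
\[
\fc=JB+\fb^{2a},\qquad A=X/\fc X,\qquad\mathcal L=\fb^aX/\fc X,
\]
and let $\varphi:\K\to A$ be the induced map. Clearly $\mathcal L^2=0$.
Since $\fc\subseteq\fb^{a+1}$, the map $H_i(A)\to H_i(A/\mathcal L)$
factors through the map in (\ref{torzero}). Hence every class in
$H_{\geq1}(A)$ is represented in $\mathcal L$.

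Since $\fc\subseteq J'B$, we can compose $\varphi$ with $A\to X/J'X$.
The result equals the composite $K/JK\to K/J'K\to X/J'X$. The first of
these maps is injective in homology by assumption. Since $X$ is a flat
resolution of $k'$ over $S$, the second induces the natural map
$\Tor^S(S/J',k)\to\Tor^S(S/J',k')$. This is injective because
$k\to k'$ splits as a map of $S$-modules. So $H(\varphi)$ is injective
and Lemma \ref{descent} applies.
\end{proof}

\section{Golodness of powers and their integral closures}

In this section we prove Theorem \ref{A}. We refer to \cite{SH} for
reductions, analytic spread and integral closure. An algebra $B$ over a
Noetherian local ring $(T,\mathfrak m)$ is called \emph{big
Cohen--Macaulay} if $\mathfrak mB\neq B$ and every system of parameters
of $T$ is a regular sequence on $B$. Over a regular local ring such an
algebra is flat \cite[6.7]{HoH1}. We need two lemmas, of which the
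first is a combination of known theorems.

\begin{lem}\label{BS}
Let $T$ be a complete normal local domain of dimension $d\geq1$, and
let $\ft$ be generated by a system of parameters of $T$. There is a big
Cohen--Macaulay $T$-algebra $B$ such that
$\overline{\ft^{\,c+d-1}}B\subseteq\ft^cB$ for all $c\geq1$.
\end{lem}

\begin{proof}
Let $\mathcal R$ be the normalized Rees algebra of $\ft$, localized at
its graded maximal ideal, and let $\mathcal R\to T$ be the projection
to degree zero. Rodr\'iguez-Villalobos and Schwede \cite[Theorem
A]{RVS} prove the required inclusions for every big Cohen--Macaulay
$T$-algebra $B$ which receives a map, compatible with
$\mathcal R\to T$, from a big Cohen--Macaulay $\mathcal R$-algebra.

By \cite{An} (and \cite{HoH2} in equal characteristic), every local
homomorphism of complete local domains extends to a map of big
Cohen--Macaulay algebras. As $\mathcal R$ is excellent and normal, its
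completion is a domain. Applying this to $\widehat{\mathcal R}\to T$
gives $B$.
\end{proof}

\begin{lem}\label{reduction}
Let $S$ be local with $k$ infinite, let $I$ be a nonzero proper ideal
with $\ell=\ell(I)$, and let $e\geq1$. Then $I+\n^e$ has a reduction
$(y_1,\ldots,y_d)$ such that $y_i=x_i^e$ with $x_i\in\n$ for all $i>\ell$.
\end{lem}

\begin{proof}
Let $F$ be the fiber cone of $I+\n^e$, which has dimension $d$. For
$y\in I+\n^e$ let $y^*$ be its class in $F_1$. Write
$\n=(u_1,\ldots,u_d)$ and let $(g_1,\ldots,g_\ell)$ be a reduction of
$I$. The $g_i$ and the $u_j^e$ together generate a reduction of
$I+\n^e$. So the quotient of $F$ by all the $(u_j^e)^*$ has dimension
at most $\ell$.

Let $\mathfrak p$ be a graded prime of $F$ with
$\dim F/\mathfrak p>\ell$. The map $x\mapsto(x^e)^*$ induces a
polynomial map $\n/\n^2\to(F/\mathfrak p)_1$, and by the above it is
not identically zero. As $k$ is infinite, given finitely many such
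primes there is $x\in\n$ with $(x^e)^*$ outside all of them. We can
therefore choose $x_d,\ldots,x_{\ell+1}$ in turn so that each
$(x_i^e)^*$ lowers the dimension by one. Complete these elements by
$y_1^*,\ldots,y_\ell^*$ to a linear system of parameters of $F$. Then
$y_1,\ldots,y_d$ generate a reduction.
\end{proof}

We will also use that, for elements $t_1,\ldots,t_r$ of any commutative
ring and integers $c,N\geq1$,
\begin{equation}\label{pigeon}
(t_1,\ldots,t_r)^{(c+r-1)N-r+1}\subseteq(t_1^N,\ldots,t_r^N)^c.
\end{equation}
Indeed, if $\sum_i\lfloor e_i/N\rfloor\leq c-1$, then
$\sum_ie_i\leq(c-1)N+r(N-1)$.

\begin{proof}[Proof of Theorem \ref{A}]
For (1) and (2) we may localize at $\n$, pass to $S[z]_{\n S[z]}$ and
complete. These operations preserve the hypotheses and both sides of
Serre's inequality. So we assume that $S$ is complete and $k$ is
infinite. Put $\ell=\ell(I)$, and note that
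$J\subseteq\overline{\n^2}=\n^2$. Nonpositive powers of $I$ are read as
$S$, so the exponent of $I$ in the hypothesis is positive. By Lemma
\ref{approx} and the Artin--Rees lemma, we can fix $s\geq1$ such that
$J'=J+\n^s$ satisfies the first hypothesis of Proposition
\ref{criterion} and $I\cap\n^s\subseteq\n I$.

In each case we will choose an integer $N\geq2d$ and a parameter ideal
$\q=(y_1,\ldots,y_d)$ with $I\subseteq\overline\q$. We will also choose
elements $t_i$ with $t_i^N=y_i$ in an algebraic closure of the fraction
field of $S$. Given these, let $T$ be the integral closure of $S$ in
the field extension generated by the $t_i$. It is a complete normal
local domain, finite over $S$, and $t_1,\ldots,t_d$ is a system of
parameters of $T$. Let $B$ be given by Lemma \ref{BS} for
$\ft=(t_1,\ldots,t_d)T$. It is big Cohen--Macaulay over $S$ too, hence
flat. The ideal $\fb=\ft B$ is generated by a regular sequence, and
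$\fb+\n B\ne B$. With $a=mN-d\geq1$ we have
\[
JB\subseteq\overline{\q^m}B\subseteq\overline{\ft^{\,mN}}B\subseteq\fb^{a+1}.
\]
By Proposition \ref{criterion}, it remains to make the choices so that
\begin{equation}\label{goal}
\fb^{2a}\subseteq J'B.
\end{equation}

(1) Take $N=2d$, and let $\q$ be the reduction of $I+\n^{sN}$ given by
Lemma \ref{reduction}. For $i>\ell$ we have $y_i=x_i^{sN}$, and we take
$t_i=x_i^s\in\n^s$. The other roots are arbitrary. Since
$2a=(2m-1)N$, we can apply (\ref{pigeon}) with $r=\ell$ and
$c=2m-\ell$ to get
\[
\fb^{2a}\subseteq(t_1,\ldots,t_\ell)^{2a}B+\n^sB
\subseteq(y_1,\ldots,y_\ell)^{2m-\ell}B+\n^sB
\subseteq(I^{2m-\ell}+\n^s)B.
\]
This gives (\ref{goal}).

(2) If $\ell<d$, then (1) applies, so let $\ell=d$. Take $N=2ds$, let
$\q$ be a reduction of $I'=I+\n^s$ with $d$ generators, and choose the
roots arbitrarily. Put $c=2m-d+1$. For $x\in\n$ we have
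$x^s\in\overline{\q}\subseteq\overline{\ft^{\,2ds}}$, and so
$x\in\overline{\ft^{\,2d}}$. Hence $\n B\subseteq\fb^{d+1}$ by Lemma
\ref{BS}, and (\ref{pigeon}) yields
\[
\n\,\fb^{2a}\subseteq\fb^{2mN-d+1}\subseteq\q^cB.
\]
As $B$ is flat, $\fb^{2a}\subseteq(\q^c:\n)B$. Now
$(\q^c:\n)\subseteq(\q^c:\q)=\q^{c-1}$, and $\q^{c-1}/\q^c$ is free
over $S/\q$. Therefore $(\q^c:\n)=\q^{c-1}(\q:\n)$.

We claim that $\q\neq I'$. By the choice of $s$, the map
$I/\n I\to I'/\n I'$ is injective, and its source has dimension at
least $\ell=d$. If $I'=\q$, this map is bijective and $I=\q$ by
Nakayama's lemma, contrary to the hypothesis. Thus $I'/\q$ is a nonzero
ideal of the Artinian Gorenstein ring $S/\q$, and so it contains the
socle. It follows that
\[
\q^{c-1}(\q:\n)\subseteq(I')^c\subseteq I^c+\n^s\subseteq J',
\]
which gives (\ref{goal}).

(3) We may assume that $S$ is local. If $m\geq\ell(I)$, then
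$I^{2m-\ell(I)}\subseteq I^m$ and (1) applies to both ideals. If
$m\geq d-1$ and $I$ is not a parameter ideal, then (2) applies in the
same way. Finally let $m\geq d-1$ and let $I$ be a parameter ideal.
Powers with exponent at least $2$ of an ideal generated by a regular
sequence are Golod \cite[Proposition 3.8]{AM}, so $I^m$ is Golod. If
$\overline I$ is not a parameter ideal, then $\overline{I^m}$ is Golod
by (2) applied to $\overline I$. Otherwise we use Goto's theorem
\cite{Go} that the powers of an integrally closed parameter ideal are
integrally closed. It gives $\overline{I^m}=(\overline I)^m$, which is
again a power of an ideal generated by a regular sequence.
\end{proof}

The exponent $2m-\ell(I)$ cannot be raised by $3$, as the next example
shows.

\begin{exam}\label{sharp}
Let $S=k[x_1,\ldots,x_d]$ and $2\leq\ell\leq\min\{d,m\}$. The ideal
$I=(x_1^\ell,\ldots,x_\ell^\ell)$ has analytic spread $\ell$, and
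$\overline{I^m}=(x_1,\ldots,x_\ell)^{m\ell}$ contains the coprime
monomials
\[
u=x_1^{m\ell},\qquad v=x_2^{(m-\ell+2)\ell}(x_2\cdots x_\ell)^{\ell-1}.
\]
Let $J=I^{2m-\ell+3}+(u,v)\subseteq\overline{I^m}$. Since
$uv\notin I^{2m-\ell+3}$, the Koszul complexes of $S/J$ and $S/(u,v)$
agree in the multidegrees of all divisors of $uv$. So the classes in
$H_1$ corresponding to $u$ and $v$ have nonzero product, and $J$ is not
Golod.
\end{exam}

\section{Powers of ideals which are not Golod}

This section contains the proof of Theorem \ref{B}. Fix $m\geq2$. The
main step is to find an ideal $L$ of finite colength and an element
$f\notin L$ with $\n f\subseteq L^m$. One more variable then produces a
nonzero product in Koszul homology.

Let $\Lambda$ be $\ZZ$ or $\FF_p$, and let $\Delta$ be a finite set of
monomials in a polynomial ring over $\Lambda$. We call monomials $u,u'$
\emph{$\Delta$-equivalent} if, for every monomial $v$, one has
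$uv\in\Delta$ exactly when $u'v\in\Delta$. Let $\fa(\Delta)$ be the
ideal generated by the differences of $\Delta$-equivalent monomials.
Let $\lambda_\Delta$ be the $\Lambda$-linear form which is $1$ on
$\Delta$ and $0$ on all other monomials. It vanishes on $\fa(\Delta)$.

Let $\A$ be a finite set of variables. A pair $(\Delta,z)$ in
$\Lambda[\A]$ will be called \emph{admissible} if it has the following
properties:
\begin{enumerate}
\item[$(A1)$] $\Delta$ is a finite set of monomials of positive degree,
none of which divides another;
\item[$(A2)$] $z$ is a $\Lambda$-linear combination of elements of
$\Delta$ whose coefficients add up to $1$;
\item[$(A3)$] if $L$ is an ideal of a commutative $\Lambda$-algebra
$Q$, if $w\in Q$, and if $\sigma,\tau:\Lambda[\A]\to Q$ are ring
homomorphisms with $\sigma(\fa(\Delta))\subseteq L$ and
$\sigma(a)-\tau(a)\in wL$ for all $a\in\A$, then
$\sigma(z)-\tau(z)\in wL^m$.
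\end{enumerate}
The \emph{degree} of the pair is the largest degree of an element of
$\Delta$.

\begin{exam}\label{frob}
Let $\Lambda=\FF_p$ and $\A=\{a\}$, and let $D\geq m$ be a power of
$p$. The pair $(\{a^D\},a^D)$ is admissible, because
$\sigma(a)^D-\tau(a)^D=(\sigma(a)-\tau(a))^D$.
\end{exam}

Over $\ZZ$ we need a substitute for the Frobenius map. Condition $(A3)$
is a higher order version of the vanishing of the differential of $z$.
It was suggested by the nonzero nilpotent elements with zero
differential that occur in an example of Gabber, see \cite{MS}.

\begin{lem}\label{integer}
Over $\ZZ$ there is an admissible pair of degree $(m-1)(m+2)$ in
$(m+1)(m+2)$ variables.
\end{lem}

\begin{proof}
Let $\A$ be the set of entries of a generic matrix $(a_{uv})$ with
$m+2$ rows and $m+1$ columns. Let $R_u$ be the product of the entries
of row $u$, and $C_v$ that of column $v$. We call these monomials
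\emph{lines}. Let $\Delta$ be the set of products of $m-1$ lines, with
repetitions allowed.

If $P$ is a line and $a$ is a variable dividing it, then $P/a$ involves
at least $m$ variables, and every other line involves at most one of
them. So if $P/a$ divides a product of at most $m-1$ lines, then $P$ is
one of the factors. Cancelling lines one at a time, we obtain $(A1)$.
We also see that $R_u/a_{uv}$ and $C_v/a_{uv}$ are
$\Delta$-equivalent. Indeed, a monomial multiplies either of them into
$\Delta$ exactly when it is $a_{uv}$ times a product of $m-2$ lines. In
particular $\fa(\Delta)$ contains every $R_u-C_v$, and hence the
difference of any two lines.

In the Laurent polynomial ring over $\ZZ$ in new variables
$Y_1,\ldots,Y_{m+2}$, $Z_1,\ldots,Z_{m+1}$, consider the monomial
\[
\Omega=\Big(\frac{Y_1\cdots Y_{m+2}}{Z_1\cdots Z_{m+1}}\Big)^{m-1}
\]
of degree $m-1$. Let $\mathfrak d$ be the ideal generated by the
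elements $\varepsilon_W=(W-Y_1)/Y_1$, where $W$ runs over the
variables. Then $\Omega/Y_1^{m-1}$ is a product of integer powers of
the $1+\varepsilon_W$. Modulo $\mathfrak d^m$ it is therefore an
integer polynomial in the $\varepsilon_W$ of degree at most $m-1$, with
constant term $1$. Multiplying by $Y_1^{m-1}$ we get a form
$\Phi\in\ZZ[Y,Z]$ of degree $m-1$ with
\[
\Phi\equiv\Omega\pmod{\mathfrak d^m},\qquad\Phi(1,\ldots,1)=1.
\]
Put $z=\Phi(R_1,\ldots,R_{m+2},C_1,\ldots,C_{m+1})$. Then $(A2)$ holds.

To prove $(A3)$, pass from $\sigma$ to $\tau$ by changing the image of
one variable at a time. All the intermediate maps agree with $\sigma$
modulo $L$, so they send $\fa(\Delta)$ into $L$. Hence we may assume
that $\sigma$ and $\tau$ differ only at $a=a_{uv}$. Let
$U=\ZZ[\alpha_1,\alpha_2,Y,Z]$. For $i=1,2$, let $\psi_i$ be the
substitution $Y_u\mapsto\alpha_iY_u$, $Z_v\mapsto\alpha_iZ_v$ which
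fixes the other variables. Write
\[
\psi_1(\Phi)-\psi_2(\Phi)=(\alpha_1-\alpha_2)\Psi\qquad\text{with }\Psi\in U,
\]
and consider the ideal
\[
\fb=(\alpha_1-\alpha_2,\ Z_v-Y_u,\ Y_{u'}-\alpha_1Y_u,\ Z_{v'}-\alpha_1Y_u\ :\ u'\neq u,\ v'\neq v)
\]
of $U$. After all variables are inverted, both $\psi_i$ fix $\Omega$
and map $\mathfrak d$ into the extension of $\fb$. So some monomial
multiplies $(\alpha_1-\alpha_2)\Psi$ into $\fb^m$. The listed
generators of $\fb$, together with $\alpha_1$ and $Y_u$, form a system
of polynomial variables for $U$. Hence the $\fb$-adic order is additive
on products, monomials in the original variables have order $0$, and
$\alpha_1-\alpha_2$ has order $1$. We conclude that $\Psi\in\fb^{m-1}$.

Finally map $U$ to $Q$ by
\begin{gather*}
\alpha_1\mapsto\sigma(a),\quad\alpha_2\mapsto\tau(a),\quad
Y_u\mapsto\sigma(R_u/a),\quad Z_v\mapsto\sigma(C_v/a),\\
Y_{u'}\mapsto\sigma(R_{u'}),\quad Z_{v'}\mapsto\sigma(C_{v'})\qquad(u'\neq u,\ v'\neq v).
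\end{gather*}
This sends $\fb$ into $L$, and it sends $\psi_1(\Phi)$ and
$\psi_2(\Phi)$ to $\sigma(z)$ and $\tau(z)$. Thus
$\sigma(z)-\tau(z)\in(\sigma(a)-\tau(a))L^{m-1}\subseteq wL^m$.
\end{proof}

We now construct $L$ from a Macaulay inverse system. We need many more
monomials than variables, behaving in low degrees as if they were
independent. They come from the classical cover-free families formed by
graphs of polynomials over a finite field, see \cite{KS} and
\cite{EFF}.

\begin{prop}\label{socle}
Let $(\Delta,z)$ be an admissible pair of degree $D$ in $\Lambda[\A]$.
Let $q>\max\{|\A|,m(2D+1)\}$ be a prime power, and put $n=q^2$ and
$Q=\Lambda[x_1,\ldots,x_n]$. There are an ideal $L\subseteq Q$
containing all monomials of large degree, an element $f\in Q$ and a
$\Lambda$-linear form $\theta:Q\to\Lambda$ such that
\[
\theta(L)=0,\qquad\theta(f)=1,\qquad x_jf\in L^m\ \text{ for }j=1,\ldots,n.
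\]
If all elements of $\Delta$ have the same degree, then $L$ is graded.
\end{prop}

\begin{proof}
Put $E=2D+1$ and identify $\{1,\ldots,n\}$ with $\FF_q^2$. The graphs
of the polynomials of degree at most $2$ over $\FF_q$ are $q^3$ subsets
of size $q$, any two of which share at most two points. The set
$\Pi=\A\times\{0,\ldots,n\}$ has at most $(q-1)(q^2+1)\leq q^3$
elements, so we can assign distinct graphs $G_\pi$ to the elements
$\pi\in\Pi$. For $\pi=(a,j)$ choose pairwise disjoint subsets
$G_{\pi,1},\ldots,G_{\pi,m}$ of $G_\pi\setminus\{j\}$, each of size
$E$.

Set $w_0=v_0=x_1\cdots x_n$. For $j\geq1$ set $w_j=w_0/x_j$, and let
$v_j$ be the product of $w_j$ with one variable other than $x_j$. For
$\pi=(a,j)$ define
\[
b_i(\pi)=\prod_{r\in G_{\pi,i}}x_r^E,\qquad
M(\pi)=v_j\,b_1(\pi)\cdots b_m(\pi),\qquad\epsilon(\pi)=a.
\]
All the $M(\pi)$ have degree $n+mE^2$, and for $j\geq1$ the variable
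$x_j$ does not divide $M(a,j)$. We regard $\Pi$ as a set of variables
and extend $b_i$, $M$ and $\epsilon$ multiplicatively to monomials
$\xi,\eta$ in $\Pi$. We claim that for each $i$
\begin{equation}\label{cover}
\deg\eta\leq D\ \text{ and }\ b_i(\xi)\mid M(\eta)\quad\Longrightarrow\quad\xi\mid\eta.
\end{equation}
Let $\pi$ have exponent $e$ in $\xi$ and $e'$ in $\eta$. The graphs of
the variables of $\eta$ other than $\pi$ cover at most $2D$ points of
$G_{\pi,i}$, so some $r\in G_{\pi,i}$ lies on none of them. The
exponent of $x_r$ in $b_i(\xi)$ is at least $Ee$. Its exponent in
$M(\eta)$ is at most $Ee'+2D$, since each $v_j$ contributes at most
$2$. As $2D<E$, we get $e\leq e'$. This proves (\ref{cover}).

Now define
\[
\Gamma=\{M(\eta):\epsilon(\eta)\in\Delta\},\qquad
\theta(g)=\lambda_\Gamma(w_0g),\qquad L=\{g\in Q:\theta(gQ)=0\}.
\]
The ideal $L$ contains $(\fa(\Gamma):w_0)$. It also contains every
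monomial $u$ such that $w_0u$ divides no element of $\Gamma$, and hence
all monomials of large degree. If the elements of $\Delta$ have a
common degree, so do those of $\Gamma$, and then $L$ is graded.

For $0\leq j\leq n$ let $\sigma_j:\Lambda[\A]\to Q$ be given by
$\sigma_j(a)=M(a,j)$. For $\delta\in\Delta$, the monomial
$\sigma_0(\delta)$ belongs to $\Gamma$ and is divisible by $w_0$. So
$f=\sigma_0(z)/w_0$ lies in $Q$, and $\theta(f)=1$ by $(A2)$. Fix
$j\geq1$. We will show that
\begin{equation}\label{two}
\sigma_0(z)-\sigma_j(z)\in w_jL^m\qquad\text{and}\qquad\sigma_j(z)\in w_jL^m.
\end{equation}
Then $w_jx_jf=\sigma_0(z)\in w_jL^m$, and cancelling $w_j$ gives
$x_jf\in L^m$.

We first note that if $\epsilon(\xi)$ and $\epsilon(\xi')$ are
$\Delta$-equivalent, then $M(\xi)$ and $M(\xi')$ are
$\Gamma$-equivalent. Indeed, suppose $M(\xi)u=M(\eta)$ with
$\epsilon(\eta)\in\Delta$. By (\ref{cover}) we have $\eta=\xi\zeta$ for
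some $\zeta$, so $u=M(\zeta)$. Then $\epsilon(\xi'\zeta)\in\Delta$, and
$M(\xi')u=M(\xi'\zeta)\in\Gamma$. The converse follows by symmetry.
This has two consequences. First,
$\sigma_0(\fa(\Delta))\subseteq\fa(\Gamma)\subseteq L$. Second,
$\sigma_0(a)-\sigma_j(a)\in\fa(\Gamma)$ for all $a\in\A$. This
difference has the form $w_jg$, and $w_0g=x_jw_jg\in\fa(\Gamma)$ shows
that $g\in L$. Now $(A3)$ gives the first assertion of (\ref{two}).

For the second, let $\delta\in\Delta$, and let $\xi$ be obtained from
$\delta$ by replacing each variable $a$ with $(a,j)$. Then
\[
\sigma_j(\delta)=M(\xi)=v_j^{\deg\delta}\,b_1(\xi)\cdots b_m(\xi).
\]
As $\deg\delta\geq1$ and $w_j\mid v_j$, it suffices to show that each
$b_i(\xi)$ lies in $L$. Suppose that $w_0b_i(\xi)$ divides $M(\eta)$
with $\epsilon(\eta)\in\Delta$. Then $\xi\mid\eta$ by (\ref{cover}), so
$\delta\mid\epsilon(\eta)$. By $(A1)$ we have $\delta=\epsilon(\eta)$,
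and hence $\xi=\eta$. This is impossible, because $x_j$ divides $w_0$
and does not divide $M(\xi)$. Thus $b_i(\xi)\in L$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{B}]
In case (1) take $\Lambda=\ZZ$ and the pair of Lemma \ref{integer}.
Here
\[
|\A|\leq m(2D+1)=m(2m^2+2m-3)\leq\tfrac52m^3.
\]
In case (2) take $\Lambda=\FF_p$ and the pair of Example \ref{frob}
with $m\leq D<pm$, so that $m(2D+1)<2pm^2$. In both cases let $q$ be
the power of $2$ with $m(2D+1)<q\leq2m(2D+1)$. Then $n=q^2<d$. Let
$Q,L,f,\theta$ be as in Proposition \ref{socle}.

Let $x_1,\ldots,x_d$ be a regular system of parameters of $S$ in case
(1), and the variables in case (2). This makes $S$ an algebra over
$Q[y]$, where $y=x_{n+1}$. Put
\[
I=LS+(x_{n+1},\ldots,x_d).
\]
We claim that
\begin{equation}\label{nonzero}
fy^{r-1}\notin I^r+(x_{n+2},\ldots,x_d)\qquad\text{for }1\leq r\leq m.
\end{equation}
In $Q[y]$ put $g=fy^{r-1}$ and $\fc=(L,y)^r$, and define
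$\theta'(\sum_ig_iy^i)=\theta(g_{r-1})$ for $g_i\in Q$. Then $\fc$
contains all monomials of large degree, and
\[
\theta'(\fc)=0,\qquad\theta'(g)=1,\qquad(x_1,\ldots,x_{n+1})g\subseteq\fc.
\]
Let $S'$ be the completion of $S/(x_{n+2},\ldots,x_d)$. It suffices to
show that $g\notin\fc S'$. By Cohen's structure theorem, $S'$ is a
quotient of $W=V[[x_1,\ldots,x_{n+1}]]$ in one of two ways. Either $V$
is a field and $S'=W$, or $V$ is a complete discrete valuation ring
whose uniformizer is a prime number $p$, and $S'=W/(p-h)$ with
$h\in(x_1,\ldots,x_{n+1})W$. Since
$W/\fc W=V\otimes_\Lambda Q[y]/\fc$, the form $\theta'$ extends to a
$V$-linear map $W\to V$ which vanishes on $\fc W$. This settles the
first case. In the second, suppose that $g\equiv(p-h)u$ modulo $\fc W$
for some $u\in W$. For $i\geq1$ we get
\[
0=\theta'(h^ig)=p\,\theta'(h^iu)-\theta'(h^{i+1}u).
\]
As $\theta'(h^iu)=0$ for large $i$, descending induction gives
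$\theta'(hu)=0$. Then $1=\theta'(g)=p\,\theta'(u)$, a contradiction.
This proves (\ref{nonzero}). Its case $r=1$ says that $f\notin I$. So
$I$ is proper, and hence $\n$-primary.

Let $K$ be the Koszul complex with $\partial e_i=x_i$, and let
$2\leq r\leq m$. Since $x_jf\in I^m$ for $j\leq n$ and $y^r\in I^r$,
the elements
\[
z_1=f\,e_1\cdots e_n,\qquad z_2=y^{r-1}e_{n+1}
\]
are cycles of $K/I^rK$. In any boundary of $K$, the coefficient of
$e_1\cdots e_{n+1}$ lies in $(x_{n+2},\ldots,x_d)$. So (\ref{nonzero})
shows that $[z_1][z_2]\neq0$ in $H(K/I^rK)$. As $I^r\subseteq\n^2$, it
follows that $I^r$ is not Golod.

Likewise, the coefficient of $e_1\cdots e_n$ in any boundary of $K$
lies in $(x_{n+1},\ldots,x_d)\subseteq I$. As $f\notin I$, the class
$[z_1]\in\Tor_n^S(S/I^m,k)$ has nonzero image in $\Tor_n^S(S/I,k)$, and
therefore also in $\Tor^S_n(S/I^{m-1},k)$. Thus $\rho(I)\geq m$.
\end{proof}

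Taken together, Theorems \ref{A} and \ref{B} give the following.

\begin{cor}
Let $S$ be a regular local ring of dimension $d\geq3$. There is a least
integer $g(S)\geq2$ such that $I^m$ is Golod for all proper ideals $I$
of $S$ and all $m\geq g(S)$. It satisfies
\[
(d/25)^{1/6}\leq g(S)\leq d-1.
\]
\end{cor}

We have not tried to minimize the dimension in Theorem \ref{B}, and the
construction does not control integral closures. This leaves two
questions.

\begin{ques}
What is the order of growth of $g(S)$ as a function of $d$? Is
$\overline{I^m}$ Golod for every proper ideal $I$ of $S$ and every
$m\geq2$?
\end{ques}

\end{document}
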